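\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=29mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sp}{\operatorname{Spec}_{\mathrm{sm}}}
\title[Nef complexity of Fano manifolds]{Nef complexity of Fano manifolds:\\ discreteness of the spectrum in unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\tau_X$ be the rational total index of a complex Fano variety $X$, and let $c_X=\dim X+\rho(X)-\tau_X$ be its nef complexity. Watanabe showed that every rational number at least two is the nef complexity of a klt Fano variety. We prove that Fano manifolds, of all dimensions and Picard numbers together, realize only finitely many nef complexities below any given bound. The denominators are bounded effectively. The first four values are $0,1,2,3$, and every class in $\QQ/\ZZ$ is represented by some value. The main geometric step improves Mori's bound for extremal rational curves by one for each nef summand removed from the anticanonical class.
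\end{abstract}
\maketitle

\section{Introduction}

We work over $\mathbb C$. A Fano manifold is a smooth projective variety of positive dimension with ample anticanonical divisor.

Mukai's conjecture, and its generalization by Bonavero, Casagrande, Debarre and Druel \cite{BCDD}, extend the Kobayashi--Ochiai theorem to higher Picard number. The generalized conjecture is proved in the recent preprint \cite{OAI} by Gromov--Witten theory, and Li \cite{Li} treats the first case beyond equality. Gongyo \cite{Gon} proposed a different extension, which counts nef summands of the anticanonical class.

\begin{definition}
The \emph{rational total index} $\tau_X$ of a klt Fano variety $X$ is the supremum of $\sum a_i$ over all expressions $-K_X\equiv\sum a_iL_i$ with $a_i\in\QQ_{>0}$ and $L_i\not\equiv0$ nef Cartier. The \emph{nef complexity} of $X$ is $c_X=\dim X+\rho(X)-\tau_X$.
\end{definition}

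By \cite{EFG}, nef complexity is nonnegative and vanishes only for products of projective spaces. Watanabe \cite{Wat} classified the varieties with $c_X<2$ and found all values of $c_X$ on klt Fano varieties. These accumulate at two and include every larger rational number. The examples used to realize them are singular. For manifolds, \cite{Wat} gives the values $0$ and $1$ below two and leaves the range above two open.

This range matters if nef complexity is to organize Fano manifolds as the coindex does in Picard number one. Unlike the coindex, $c_X$ need not be an integer: it is $9/2$ for the quintic del Pezzo surface. Sato \cite{Sato} studies the resulting difference between integral and rational decompositions on toric manifolds. Boundedness of Fano manifolds does not rule out accumulation, since a bound on $c_X$ bounds neither the dimension nor the Picard number.

\subsection{Main results}

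Put $\Sp=\{c_X\mid X\text{ is a Fano manifold}\}$.

\begin{theorem}\label{thm:main}
For every real $c\geq0$, the set $\Sp\cap[0,c]$ is finite. More precisely, put $r=\lfloor(c+2)^2/4\rfloor$. If $X$ is a Fano manifold with $c_X\leq c$, then $\tau_X$ is attained by a decomposition whose coefficients have a common denominator at most
\[
 \bigl(r\cdot r!\,(c+1)\bigr)^{2^r}.
\]
\end{theorem}

Thus $\Sp$ is a sequence tending to infinity. We determine its first terms, and show that no single denominator works for all of it.

\begin{theorem}\label{thm:values}
\begin{enumerate}[label=(\roman*)]
\item One has $\Sp\cap[0,3]=\{0,1,2,3\}$. If $X$ is a Fano manifold with $c_X<3$, then $\tau_X$ is attained by a decomposition with integer coefficients.
\item The map $\Sp\to\QQ/\ZZ$ is surjective.
\end{enumerate}
\end{theorem}

The dimension is eliminated by the following statement. For $M=0$ it is Mori's bound on the length of an extremal ray, and projective space shows that it is sharp for every $M$.

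\begin{theorem}\label{thm:cone}
Let $X$ be a Fano manifold of dimension $n$, and suppose that
\[
 -K_X\equiv A+N_1+\cdots+N_M,
\]
where $A$ is ample Cartier and the $N_i\not\equiv0$ are nef Cartier. Then every extremal ray of $X$ contains a rational curve $C$ with $A\cdot C\leq n-M+1$.
\end{theorem}

These results concern the values of the invariant. We do not classify the manifolds with a given value, and we do not find the least non-integral value, which lies in $(3,9/2]$.

\subsection{Proof strategy}

Let $Z\subset X$ be a subvariety. We take rational curves of large degree joining $Z$ to a very general point and degenerate them repeatedly. Each independent divisor class that is trivial on $Z$ forces a new node and costs at most one parameter. Counting the remaining parameters bounds the degree of the part that breaks off (Proposition~\ref{prop:break}).

When $Z$ is a point, the resulting inequality is the one used in \cite{OAI} to prove the generalized Mukai inequality. We take two ideas from that paper. One is to count parameters by the cotangent class at a very general point. The other is to choose the curve class generically. Our argument uses actual families in place of virtual classes, so $Z$ can be arbitrary. Taking $Z$ in a fibre of an extremal contraction gives Theorem~\ref{thm:cone}.

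The total index is the value of a linear programme \cite{Wat}. Theorem~\ref{thm:cone} and duality bound the number of non-integral coefficients in an optimal solution. A convexity argument then bounds the degrees of the corresponding summands on extremal curves, and hence the denominators. This part is modelled on the discreteness of fractional covering numbers of hypergraphs of bounded rank \cite{CFGG}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:break} contains the degeneration argument. Theorems~\ref{thm:cone} and~\ref{thm:main} are proved in Section~\ref{sec:discrete}. Sections~\ref{sec:three} and~\ref{sec:examples} prove the two parts of Theorem~\ref{thm:values}.

\section{Preliminaries on optimal decompositions}\label{sec:prelim}

From now on $X$ is a Fano manifold of dimension $n$ and Picard number $\rho$. For a one-cycle $\gamma$ we write $\deg\gamma=-K_X\cdot\gamma$.

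The cone of curves of $X$ has finitely many extremal rays. In each we choose a rational curve of least degree, and we denote the set of these curves by $\mathcal C$. Nef divisors on $X$ are semiample. If $X\to Y$ is a contraction, the contracted curves span the kernel of $N_1(X)_\RR\to N_1(Y)_\RR$; see \cite[Chapter~3]{KM}.

Let $C\in\mathcal C$, and let $Z$ be a component of a nontrivial fibre of the contraction of its ray. The Ionescu--Wi\'sniewski inequality \cite[Theorem~1.1]{Wis} gives
\begin{equation}\label{eq:IW}
 \dim Z\geq\deg C-1,
\end{equation}
with strict inequality if the contraction is birational.

By \cite[Proposition~3.1]{Wat}, there is a decomposition
\[
 -K_X\equiv\sum_{i=1}^s a_iL_i,\qquad a_i\in\QQ_{>0},\qquad \sum_i a_i=\tau_X,
\]
with numerically independent nef Cartier divisors $L_i$. We fix one and put
\[
 m_i=\lceil a_i\rceil-1,\qquad b_i=a_i-m_i\in(0,1],\qquad M=\sum_i m_i,
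\]
\[
 d=n-M,\qquad e=\sum_i(1-b_i).
\]
Then $d\geq0$ by \cite[Lemma~3.6]{Wat}, and
\begin{equation}\label{eq:defect}
 c_X=d+(\rho-s)+e.
\end{equation}
Consider the Cartier divisors
\[
 A=-K_X-\sum_i m_iL_i\equiv\sum_i b_iL_i,\qquad
 E=\sum_iL_i-A\equiv\sum_i(1-b_i)L_i.
\]
The first is ample and the second is nef.

\begin{lemma}\label{lem:dual}
There is a class $\xi=\sum_{C\in\mathcal C}y_C[C]$, with all $y_C\geq0$, such that $D\cdot\xi\geq1$ for every nef Cartier divisor $D\not\equiv0$, and $L_i\cdot\xi=1$ for all $i$. In particular, either $e=0$ or $e\geq1$.
\end{lemma}
\begin{proof}
Let $H_1,\ldots,H_N$ be the Hilbert basis of the monoid of nef Cartier classes. Then $\tau_X$ is the maximum of $\sum x_j$ subject to $x_j\geq0$ and $\sum x_jH_j\equiv-K_X$. Linear programming duality gives $\xi\in N_1(X)_\RR$ with $H_j\cdot\xi\geq1$ for all $j$ and $\deg\xi=\tau_X$. This class is nonnegative on the nef cone, so it lies in the cone of curves. The equality $\sum a_iL_i\cdot\xi=\sum a_i$ forces $L_i\cdot\xi=1$. Finally, $e=E\cdot\xi$.
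\end{proof}

Section~\ref{sec:three} uses three further facts from \cite{Wat}. For a set $J$ of indices, let $\varphi_J:X\to Y_J$ be the contraction defined by $\sum_{j\in J}L_j$. Write $\alpha(J)=\sum_{j\in J}\alpha_j$ and $L^\alpha=\prod L_i^{\alpha_i}$.
\begin{enumerate}[label=(W\arabic*)]
\item The function $J\mapsto\dim Y_J$ is submodular. If $\sum\alpha_i=n$, then $L^\alpha>0$ if and only if $\alpha(J)\leq\dim Y_J$ for all $J$ \cite[Section~2]{Wat}.
\item If $d=1$, then $A\cdot L^m=2$ \cite[Lemma~3.6 and (4.3)]{Wat}.
\item Let $(Y,\Delta)$ be a klt log Fano pair with $-(K_Y+\Delta)\equiv\sum(k_i+1)H_i$, where the $H_i\not\equiv0$ are nef Cartier, $k_i\in\ZZ_{\geq0}$ and $\sum k_i=\dim Y$. Then $Y\simeq\prod\PP^{k_i}$, and the $H_i$ are the hyperplane classes \cite[Proposition~4.5]{Wat}.
\end{enumerate}

\section{Breaking rational curves along a subvariety}\label{sec:break}

\begin{proposition}\label{prop:break}
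Let $Z\subset X$ be an irreducible closed subvariety. Let $W\subset N_1(X)_\RR$ be a subspace of codimension $t$ containing the classes of all curves in $Z$. Then there are effective integral one-cycles $\gamma_1,\ldots,\gamma_t$ whose classes form a basis of $N_1(X)_\RR/W$ and which satisfy
\[
 \sum_{j=1}^t(\deg\gamma_j-1)\leq\codim Z.
\]
\end{proposition}

We may assume $Z\neq X$. Put $k=\codim Z$.

\subsection{The initial family}

Any rational curve on $X$ deforms to a free curve after suitable very free curves are attached to it \cite[Proposition~2.4]{TZ}. Applied to the curves in $\mathcal C$, this shows that free curves span $N_1(X)_\RR$. Fix a basis $\eta_1,\ldots,\eta_\rho$ of classes of free curves.

Choose a very general point $x\notin Z$. Every nonconstant map from $\PP^1$ whose image contains $x$ is then free \cite[II.3.11]{Kol}. Moreover, for each $i$, the point $x$ lies in the open set covered by free curves of class $\eta_i$.

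\begin{lemma}\label{lem:class}
Given finitely many proper subspaces of $N_1(X)_\RR$, there are maps $f:\PP^1\to X$ of arbitrarily large degree, with $f(0)=x$ and $f(\infty)\in Z$, whose classes lie in none of these subspaces.
\end{lemma}
\begin{proof}
Take a very free curve joining $x$ to a point of $Z$ \cite[IV.3.9]{Kol}, and let $\eta_0$ be its class. At distinct general points of it, attach $n_i$ free curves of class $\eta_i$ for each $i$. On the resulting comb, $H^1(f^*T_X(-0-\infty))=0$. The comb can therefore be smoothed with the images of $0$ and $\infty$ fixed. The classes $\eta_0+\sum n_i\eta_i$ with all $n_i$ large are Zariski dense in $N_1(X)_\RR$.
\end{proof}

Let $\beta$ be the class of such a map. Denote by $\mathcal M$ the projective coarse moduli space of genus zero stable maps $(C,p,q,f)$ to $X$ of numerical class $\beta$ with $f(p)=x$ and $f(q)\in Z$. If a node of $C$ separates $p$ from $q$, we call the class of the side containing $q$ a \emph{tail class} of the map. Having a prescribed tail class is a closed condition on $\mathcal M$.

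\subsection{The cotangent class}

Let $\psi$ be the class of the cotangent line at $p$. Since $x\notin Z$, the points $p$ and $q$ never lie on the same contracted component. Hence forgetting $q$ does not change $\psi$.

Embed $X$ in $\PP^N$ by a multiple of $-K_X$. We use a contraction of one-pointed stable maps to $\PP^N$ due to Musta\c t\u a and Musta\c t\u a \cite[Proposition~1.3 and Lemma~3.3]{MM}; see \cite[Sections~3.2--3.3]{OAI} for this form of it. After forgetting $q$, it gives a morphism $\Phi$ from $\mathcal M$ to a weighted projective space with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The class $\psi$ is the pullback of an ample $\QQ$-divisor.
\item The value of $\Phi$ depends only on the pointed component containing $p$, the restriction of $f$ to it, the points at which the rest of the curve is attached, and the degrees of the attached trees.
\item If $C$ is irreducible, the value of $\Phi$ determines $(C,p,f)$.
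\end{enumerate}

\begin{lemma}\label{lem:upper}
Let $V\subset\mathcal M$ be irreducible and closed. If every map in $V$ has the tail class $\delta\neq0$, then $\dim\Phi(V)\leq\deg\beta-\deg\delta-1$.
\end{lemma}
\begin{proof}
For a general map in $V$, let $d_0$ be the degree of the component containing $p$, and let $u$ be the number of trees attached to it. On this component the map is free or constant. In both cases the data in (b) depend on at most $d_0+u-2$ parameters. Each attached tree has positive degree by stability, and one of them has degree at least $\deg\delta$. Thus $d_0+\deg\delta+(u-1)\leq\deg\beta$, which gives the bound.
\end{proof}

The next lemma rests on a special case of the divisor relation of Lee and Pandharipande \cite{LP}. We include a proof of that case.

\begin{lemma}\label{lem:node}
Let $V\subset\mathcal M$ be irreducible and closed, with $\dim\Phi(V)\geq1$. Let $D\in W^\perp\subset N^1(X)_\RR$ satisfy $D\cdot\beta\neq0$. Then there are a class $\delta$ with $D\cdot\delta\neq0$ and an irreducible closed subset $V'\subset V$ such that every map in $V'$ has the tail class $\delta$, and
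\[
 \dim\Phi(V')\geq\dim\Phi(V)-1.
\]
\end{lemma}
\begin{proof}
Let $V_D\subset V$ be the closed set of maps having a tail class on which $D$ is nonzero. Only finitely many tail classes occur. So if the lemma fails, $\Phi(V_D)$ is empty or has codimension at least two in $\Phi(V)$. Choose a complete curve in $\Phi(V)\setminus\Phi(V_D)$ and a curve in $V$ dominating it. After a finite base change, we obtain a family of stable maps over a smooth projective curve $T$. In this family $D$ vanishes on every tail class, and $\psi\cdot T>0$ by (a).

Let $\sigma_p,\sigma_q$ be the marked sections, and put $G=f^*D-(D\cdot\beta)\sigma_p$. Then $G$ has degree zero on both sides of every node separating $p$ from $q$. We claim that $G\cdot\sigma_p=G\cdot\sigma_q$.

After a further base change, the nodes of the generic fibre define sections. Cut the family along these sections, and take minimal resolutions of the resulting surfaces. Let $S$ be one of the surfaces on the path from $\sigma_p$ to $\sigma_q$. Let $\sigma$ and $\sigma'$ be the sections at which the path enters and leaves $S$. Add to $G|_S$ each of the other nodal sections on $S$, with coefficient equal to the degree of $G$ on the tree attached along it. These sections are disjoint from $\sigma$ and $\sigma'$.

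The resulting class has degree zero on the general fibre of $S\to T$, which is $\PP^1$. It is therefore numerically a combination $\sum\lambda_jF_j$ of fibre components. The fibres are reduced trees, so the difference of the coefficients across a node equals, up to sign, the degree of the class on one side of that node. This degree is zero for nodes between $\sigma$ and $\sigma'$. Hence $G\cdot\sigma=G\cdot\sigma'$, and following the path proves the claim.

The image of $\sigma_q$ lies in $Z$, so $G\cdot\sigma_q=0$. The image of $\sigma_p$ is $x$, so $G\cdot\sigma_p=(D\cdot\beta)(\psi\cdot T)\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:break}]
Let $\mathcal E$ be the finite set of classes of effective integral one-cycles of degree at most $k+t$. By Lemma~\ref{lem:class}, we may choose $\beta$ of degree greater than $k+t$ and outside every proper subspace spanned by $W$ and a subset of $\mathcal E$.

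Let $V_0$ be a component of $\mathcal M$ containing a map with irreducible domain. The space of two-pointed maps to $X$ has dimension at least $n+\deg\beta-1$ at that map. Hence $\dim V_0\geq\deg\beta-k-1$. An irreducible curve through $x$ meets $Z$ in finitely many points, so $\Phi$ is generically finite on $V_0$ by (c).

We construct irreducible closed sets $V_0\supset V_1\supset\cdots\supset V_t$ and classes $\delta_1,\ldots,\delta_t$, independent modulo $W$. We require that every map in $V_j$ has the tail classes $\delta_1,\ldots,\delta_j$, and that
\[
 \dim\Phi(V_j)\geq\deg\beta-k-1-j.
\]
By Lemma~\ref{lem:upper}, these conditions imply
\begin{equation}\label{eq:tail}
 \deg\delta_i\leq k+j\qquad(i\leq j).
\end{equation}
In particular $\delta_i\in\mathcal E$. If $j<t$, the choice of $\beta$ gives a class $D$ that vanishes on $W,\delta_1,\ldots,\delta_j$ but not on $\beta$. Lemma~\ref{lem:node} then supplies $V_{j+1}$ and $\delta_{j+1}$.

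On a map in $V_t$, the $t$ nodes in question lie on the path from $q$ to $p$. Renumber the $\delta_j$ in the order of this path, and put $\gamma_j=\delta_j-\delta_{j-1}$, where $\delta_0=0$. These classes are effective, integral and independent modulo $W$. By \eqref{eq:tail}, their total degree is $\deg\delta_t\leq k+t$.
\end{proof}

\section{Discreteness of the spectrum}\label{sec:discrete}

\subsection{Degrees of extremal curves}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $C\in\mathcal C$, and let $Z$ be a component of a nontrivial fibre of its contraction. Apply Proposition~\ref{prop:break} with $W=\RR[C]$, and put $\Gamma=C+\gamma_1+\cdots+\gamma_{\rho-1}$. By \eqref{eq:IW}, we have $\deg\Gamma\leq n+\rho$. The $\rho$ summands of $\Gamma$ span $N_1(X)_\RR$, so $N_i\cdot\Gamma\geq1$ for every $i$. Also $A\cdot\gamma_j\geq1$ for every $j$. Therefore
\[
 n+\rho\geq A\cdot\Gamma+M\geq A\cdot C+(\rho-1)+M.\qedhere
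\]
\end{proof}

We return to the optimal decomposition of Section~\ref{sec:prelim}. Repeating each $L_i$ exactly $m_i$ times in Theorem~\ref{thm:cone}, we obtain
\begin{equation}\label{eq:AC}
 A\cdot C\leq d+1\qquad(C\in\mathcal C).
\end{equation}

\subsection{The fractional coefficients}

Put $F=\{i\mid a_i\notin\ZZ\}$ and $A_F=A-\sum_{i\notin F}L_i$. The divisor $A_F$ is Cartier, and $A_F\equiv\sum_{i\in F}b_iL_i$.

\begin{lemma}\label{lem:support}
One has $|F|\leq(d+2)e\leq(c_X+2)^2/4$.
\end{lemma}
\begin{proof}
Both $A_F$ and $E$ are positive combinations of the $L_i$ with $i\in F$. Let $C\in\mathcal C$. If $E\cdot C=0$, then $A_F\cdot C=0$. Otherwise $E\cdot C\geq1$, while $A_F\cdot C\leq d+1$ by \eqref{eq:AC}. Thus $(d+1)E-A_F$ is nef. Intersecting with the class $\xi$ of Lemma~\ref{lem:dual} gives
\[
 |F|-e=\sum_{i\in F}b_i\leq(d+1)e.
\]
The second inequality in the statement follows from $d+e\leq c_X$.
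\end{proof}

Inequality \eqref{eq:AC} does not by itself bound $L_i\cdot C$, because $b_i$ might be very small. The next lemma uses optimality to exclude this.

\begin{lemma}\label{lem:height}
Suppose $r=|F|\geq1$, and put $Q=r\cdot r!\,(d+1)$. Number the indices so that $F=\{1,\ldots,r\}$ and $b_1\geq\cdots\geq b_r$. Then
\[
 L_k\cdot C\leq Q^{2^{k-1}}\qquad(1\leq k\leq r,\ C\in\mathcal C).
\]
\end{lemma}
\begin{proof}
Put $h_i=\max_{C\in\mathcal C}L_i\cdot C$. The classes $A_F,L_1,\ldots,L_{k-1}$ are independent. Let $\sigma$ be the intersection of their span with the nef cone. It is a pointed polyhedral cone.

Each extremal ray of $\sigma$ is cut out by $k-1$ curves $C_1,\ldots,C_{k-1}\in\mathcal C$ that give independent linear forms on this span. The ray is therefore generated by the Cartier class
\[
 G=\pm\det\begin{pmatrix}
 A_F&L_1&\cdots&L_{k-1}\\
 A_F\cdot C_1&L_1\cdot C_1&\cdots&L_{k-1}\cdot C_1\\
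 \vdots&\vdots&&\vdots\\
 A_F\cdot C_{k-1}&L_1\cdot C_{k-1}&\cdots&L_{k-1}\cdot C_{k-1}
 \end{pmatrix}.
\]
Expanding the determinant gives $G\cdot C\leq k!\,(d+1)h_1\cdots h_{k-1}$ for all $C\in\mathcal C$.

The class $R=A_F-\sum_{i<k}b_iL_i\equiv\sum_{i=k}^rb_iL_i$ belongs to $\sigma$. Write $R\equiv\sum\lambda_GG$ with $\lambda_G\geq0$, using these generators. Lemma~\ref{lem:dual} gives
\[
 \sum_G\lambda_G\leq R\cdot\xi=\sum_{i=k}^rb_i\leq rb_k.
\]
Hence, for every $C\in\mathcal C$,
\[
 b_kL_k\cdot C\leq R\cdot C\leq b_kQ\,h_1\cdots h_{k-1}.
\]
Dividing by $b_k$ yields $h_k\leq Qh_1\cdots h_{k-1}$. The lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ is empty, all coefficients are integers. Otherwise use the notation of Lemma~\ref{lem:height}. Choose $C_1,\ldots,C_r\in\mathcal C$ such that the matrix $(L_i\cdot C_j)_{1\leq i,j\leq r}$ is invertible. The numbers $\sum_{i\in F}b_iL_i\cdot C_j=A_F\cdot C_j$ are integers. By Cramer's rule, the determinant of this matrix is a common denominator of the $b_i$, and hence of all the $a_i$. Its absolute value is at most
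\[
 r!\,Q^{1+2+\cdots+2^{r-1}}\leq Q^{2^r}.
\]
Lemma~\ref{lem:support} and the inequality $d\leq c$ give the stated bound. It also bounds the denominator of $c_X=n+\rho-\sum a_i$, so $\Sp\cap[0,c]$ is finite.
\end{proof}

\section{The values up to three}\label{sec:three}

Put $B=\{i\mid m_i\geq1\}$. Since $A$ is ample and Cartier, every nonzero effective integral one-cycle $\gamma$ satisfies
\begin{equation}\label{eq:cycle}
 \deg\gamma-1\geq\sum_{i\in B}m_iL_i\cdot\gamma.
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $J\subset B$, and let $Z$ be a component of a fibre of $\varphi_J$. Then
\[
 \codim Z\geq m(J)+\rho(Y_J)-|J|\geq m(J).
\]
In particular, $\dim Y_J\geq m(J)$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:break}, with $W$ spanned by the curves contracted by $\varphi_J$. We obtain $\rho(Y_J)$ cycles, whose sum we denote by $\Gamma$. The divisor $\sum_{j\in J}L_j$ is positive on each of these cycles, and $L_j\cdot\Gamma\geq1$ for each $j\in J$. By \eqref{eq:cycle},
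\[
 \codim Z\geq\sum_{j\in J}m_jL_j\cdot\Gamma
 \geq m(J)+\sum_{j\in J}(L_j\cdot\Gamma-1)
 \geq m(J)+\rho(Y_J)-|J|.
\]
Finally, $\rho(Y_J)\geq|J|$ because the $L_j$ are independent.
\end{proof}

\begin{lemma}\label{lem:nef}
If $d=1$ and $\rho>|B|$, then $N=A-\sum_{i\in B}L_i$ is nef.
\end{lemma}
\begin{proof}
Suppose that $N\cdot C<0$ for some $C\in\mathcal C$. Then $\sum_{i\in B}L_i\cdot C\geq2$.

Complete $C$ to a basis of $N_1(X)_\RR$ by effective integral cycles, and let $\Gamma$ be the sum of the basis. The matrix of degrees of the $L_i$, $i\in B$, on this basis has rank $|B|$. So at least $|B|-1$ of its columns other than that of $C$ are nonzero. The sum $w$ of its entries therefore satisfies
\begin{equation}\label{eq:w}
 w\geq|B|+1,\qquad \sum_{i\in B}m_iL_i\cdot\Gamma\geq M+w-|B|\geq n.
\end{equation}

Let $g$ be the contraction of the ray of $C$, and let $Z$ be a component of a nontrivial fibre. Take the basis given by Proposition~\ref{prop:break} with $W=\RR[C]$. By \eqref{eq:cycle},
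\begin{equation}\label{eq:excess}
 n\geq(\dim Z-\deg C+1)+\sum_{i\in B}m_iL_i\cdot\Gamma.
\end{equation}
Together with \eqref{eq:IW} and \eqref{eq:w}, this forces $\dim Z=\deg C-1$ and $w=|B|+1$. The first equality shows that $g$ is of fibre type. The second shows that at most $|B|$ columns are nonzero. As $|B|<\rho$, there is an irreducible curve $C_0$ with $L_i\cdot C_0=0$ for all $i\in B$.

The curve $C_0$ is not contracted by $g$. Hence $g^{-1}(g(C_0))$ has a component $Z'$ of dimension at least $\deg C$, and the classes of curves in $Z'$ lie in $W'=\RR[C]+\RR[C_0]$. Apply Proposition~\ref{prop:break} to $Z'$ and $W'$, and adjoin $C$ and $C_0$ to the resulting cycles. This gives \eqref{eq:excess} for $Z'$ and the new basis. By \eqref{eq:w}, its right-hand side is at least $n+1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:done}
If $d\leq1$, then $\tau_X$ is attained by a decomposition with integer coefficients.
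\end{proposition}
\begin{proof}
\emph{Step 1: the case $\rho=|B|$.}
Apply Proposition~\ref{prop:break} to a point, with $W=0$, and let $\Gamma=\sum\gamma_j$. By \eqref{eq:cycle}, we have $\sum_i(L_i\cdot\Gamma-1)\leq d\leq1$. The matrix $(L_i\cdot\gamma_j)$ is invertible. After reordering its columns, it is thus the identity matrix with at most one entry increased by one. If its determinant is one, every $a_i$ is an integer. Otherwise it is diagonal with a single entry equal to two, and $e\leq1/2$. In that case $e=0$ by Lemma~\ref{lem:dual}.

\smallskip\noindent
\emph{Step 2: an integral decomposition when $\rho>|B|$.}
Either $\varphi_B$ has a positive-dimensional fibre or $\rho(Y_B)>|B|$. In both cases Lemma~\ref{lem:fibre} gives $d=1$. Thus the divisor $N$ of Lemma~\ref{lem:nef} is nef, and
\begin{equation}\label{eq:integral}
 -K_X\equiv\sum_{i\in B}(m_i+1)L_i+N.
\end{equation}
If $N\equiv0$, independence of the $L_i$ shows that this is the optimal decomposition. Assume $N\not\equiv0$. Then \eqref{eq:integral} has coefficient sum $M+|B|+1$.

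\smallskip\noindent
\emph{Step 3: vanishing mixed intersections.}
Put $d_i=L_i\cdot L^m$. We claim that if $d_i=0$, then $i$ belongs to a set $J\subset B$ with $\dim Y_J=m(J)$.

By Lemma~\ref{lem:fibre}, every set $I$ of indices satisfies $\dim Y_I\geq\dim Y_{I\cap B}\geq m(I)$. So (W1) gives a set $I$ containing $i$ with $\dim Y_I=m(I)$. Put $J=I\cap B$. The natural morphism $Y_I\to Y_J$ has connected fibres and is generically finite, hence birational. If it contracted a curve, some fibre of $\varphi_J$ would have codimension less than $m(J)$, contrary to Lemma~\ref{lem:fibre}. Thus $Y_I=Y_J$. The same lemma, applied to a general fibre, gives $\rho(Y_J)=|J|$. Independence of the $L_j$ now forces $I=J$, which proves the claim.

By (W2), $\sum b_id_i=2$. Since $b_i\leq1$ and the $d_i$ are nonnegative integers, the claim gives
\[
 \tau_X=M+\sum_i b_i\leq M+2+\#\{i\in B\mid d_i=0\}.
\]
If $d_i>0$ for some $i\in B$, it follows that \eqref{eq:integral} is optimal.

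\smallskip\noindent
\emph{Step 4: the conic fibration.}
Suppose that $d_i=0$ for all $i\in B$. By submodularity and Lemma~\ref{lem:fibre}, the sets $J\subset B$ with $\dim Y_J=m(J)$ are closed under union. Hence $Y=Y_B$ has dimension $M=n-1$. All fibres of $\varphi_B$ are curves by Lemma~\ref{lem:fibre}.

Write $L_i=\varphi_B^*H_i$ for $i\in B$. Since $N$ is semiample, there is a boundary $\Delta\sim_\QQ N$ with $(X,\Delta)$ klt. By \eqref{eq:integral}, $K_X+\Delta$ is $\QQ$-linearly equivalent to the pullback of $-\sum(m_i+1)H_i$. The canonical bundle formula \cite[Theorem~3.1]{FG} gives a klt pair $(Y,\Delta_Y)$ with $-(K_Y+\Delta_Y)\equiv\sum(m_i+1)H_i$. By (W3), $Y\simeq\prod_{i\in B}\PP^{m_i}$, and therefore $N\equiv-K_{X/Y}$.

Let $S$ be the inverse image of a general line in the direction of one of the factors of $Y$. It is a smooth surface fibred over $\PP^1$ with general fibre $\PP^1$. Since $N$ is nef,
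\[
 0\leq N^2\cdot S=K_{S/\PP^1}^2=2-\rho(S).
\]
So all fibres of $S\to\PP^1$ are irreducible. Every prime divisor of $Y$ meets such a line, for some factor, at a general point of the divisor. Its inverse image in $X$ is therefore irreducible. It follows that $\rho=\rho(Y)+1=|B|+1$.

Now \eqref{eq:integral} gives $c_X\leq1$. As $d=1$, equation \eqref{eq:defect} yields $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(i)]
Let $c_X<3$. If $d\leq1$, apply Proposition~\ref{prop:done}. If $d\geq2$, then $e<1$ by \eqref{eq:defect}, so $e=0$ by Lemma~\ref{lem:dual}. In both cases an integral decomposition is optimal, and $c_X$ is an integer.

Conversely, let $k\geq0$ be an integer and let $n\geq\max(3,k)$. A smooth hypersurface of degree $k+1$ in $\PP^{n+1}$ has Picard number one and index $n+1-k$. Its nef complexity is $k$.
\end{proof}

\section{Non-integral values}\label{sec:examples}

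On the quintic del Pezzo surface, the five conic classes add up to $-2K_X$. By the Hodge index theorem and the parity of $D^2+K_X\cdot D$, every nonzero nef Cartier class $D$ has $-K_X\cdot D\geq2$. Hence $\tau_X=5/2$ and $c_X=9/2$.

Larger denominators come from the centrally symmetric toric Fano manifolds $V_{2k}$ of Voskresenski\u{\i} and Klyachko \cite{VK}. Total indices of pseudo-symmetric toric manifolds are studied in \cite{Sato}; we include the short computation needed here.

\begin{proposition}\label{prop:V}
For every $k\geq1$, one has $c_{V_{2k}}=4k-1/k$.
\end{proposition}
\begin{proof}
The fan of $V_{2k}$ has ray generators $\pm v_1,\ldots,\pm v_{2k+1}$, where $v_1,\ldots,v_{2k}$ is a lattice basis and $\sum v_i=0$. Its primitive relations are $v_i+(-v_i)=0$, the relations
\[
 \sum_{i\in I}v_i=\sum_{i\notin I}(-v_i)\qquad(|I|=k+1),
\]
and their images under $v\mapsto-v$; see \cite{Cas}.

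For an invariant divisor with coefficients $x_i$ at $v_i$ and $y_i$ at $-v_i$, put $s_i=x_i+y_i$ and $y=\sum y_i$. The coordinates $(s;y)$ identify the Picard group with $\ZZ^{2k+2}$. The primitive relations generate the cone of curves, so the nef cone is given by
\[
 s_i\geq0,\qquad \sum_{i\in I}s_i\geq y\geq\sum_{i\notin I}s_i\quad(|I|=k+1).
\]
Let $D_j$ be the nef class with $s_j=0$, all other $s_i=1$, and $y=k$. Since $-K=(2,\ldots,2;2k+1)$, we have $-K=\frac1k\sum_jD_j$. Hence $\tau\geq2+1/k$.

Conversely, take a nef class and order its coordinates so that $s_1\leq\cdots\leq s_{2k+1}$. If $s_1=s_2=0$, the inequalities for $I=\{1,\ldots,k+1\}$ force the class to vanish. So every nonzero nef Cartier class has $\sum s_i\geq2k$. As $\sum s_i=4k+2$ for $-K$, we obtain $\tau\leq2+1/k$. The formula follows from $\dim V_{2k}=2k$ and $\rho(V_{2k})=2k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(ii)]
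A nef Cartier class on a product of Fano manifolds is a sum of pullbacks of nef Cartier classes from the factors. Hence $\tau$ and $c$ are additive under products. By Proposition~\ref{prop:V}, the product of $j$ copies of $V_{2k}$ has nef complexity congruent to $-j/k$ modulo $\ZZ$.
\end{proof}

\end{document}
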